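\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cyc}[1]{\langle #1\rangle}

\title{Distributing tasks on three processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When tasks are sent to two processors without observing their queues, a balanced word minimizes the mean flow time. The search for an analogue on more processors has motivated several generalizations of Sturmian words. We show that no comparable structure theorem holds for three processors, even with periodic releases and two deterministic processors. Every subshift of a fixed shift of positive entropy is, up to a set of positions of density zero, the set of optimal schedules for a suitable stationary sequence of service times on the remaining processor. When these service times come from a finite Markov chain, it is undecidable whether one fixed schedule of period $12$ is optimal. When they are independent and identically distributed, the problem is PSPACE-hard, and no subexponential function bounds the factor complexity of optimal schedules.
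\end{abstract}

\section{Introduction}

Suppose that an infinite stream of tasks must be shared among $k$ processors by a dispatcher who knows their statistics but cannot see their queues. A schedule is then an infinite word on $k$ letters. Which words minimize the mean flow time?

For $k=2$ the answer goes back to Hajek \cite{Hajek}. It was extended by Altman, Gaujal and Hordijk \cite{AGH,AGHBook} to arbitrary stationary interarrival and service times. The cost of each queue is multimodular, so each letter should be spread as evenly as possible, and some balanced word is optimal. The data of the system only affect its slope. In particular, there is an optimal schedule with at most $n+1$ factors of each length $n$.

For $k\ge3$ the letters compete, because few frequency vectors are achieved by a balanced word. Those with distinct entries are the subject of Fraenkel's conjecture, for which Tan and Zhang have recently given a proof \cite{TZ}. For the frequencies that cannot be balanced, the structure of an optimal schedule has remained unknown; see the discussion by Anselmi, Gaujal and Nesti \cite{AGN}.

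Some special cases are understood. Round robin is optimal for identical processors \cite{LR}. Billiard words come with performance bounds \cite{HL}. Certain periodic schedules become optimal when each processor is replicated many times \cite{AGN}.

Another approach is to look for the right generalization of Sturmian words. Gast and Gaujal \cite{GG} observe that neither billiard words nor episturmian words solve the $k$ processor problem, and they go on to construct balanced trees as further candidates for extremal objects in scheduling.

On the algorithmic side, related problems of periodic maintenance \cite{BBNS} and of closed-loop control \cite{PT} are hard when the number of machines is part of the input. General blind Markov decision processes are undecidable \cite{MHC,CLSZ}. In ergodic optimization, every ergodic measure is the unique optimum of some continuous cost \cite{Jenkinson}. These results do not apply to a fixed number of parallel queues, where the cost is a sum of multimodular functions, each depending on one letter only.

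We show here that this restriction on the cost, which settles the case of two processors, gives no such control over three. We work in the stationary model of \cite{AGH}, with one release per time unit and only one random processor.

The first part of the paper proves that this model is universal. Through a fixed coding, \emph{every} binary subshift describes the optimal schedules of some system (Theorem \ref{th:univ}). The second part treats independent service times, where optimal schedules can be forced to have $2^m$ factors of length $O(m)$ (Theorem \ref{th:iid}). Hence no family with a subexponential bound on its complexity, such as balanced, billiard or episturmian words, always contains an optimal schedule. Finally, we prove that optimality is undecidable for Markov-modulated service times (Theorem \ref{th:undec}), and that finding the optimal cost is PSPACE-hard for independent ones (Theorem \ref{th:pspace}).

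We borrow two standard ideas. Selecting a subshift by penalizing its forbidden words is common in the theory of ground states (see for instance \cite{EKM}), and reductions from probabilistic automata are used in \cite{MHC,CLSZ}. The work lies in producing these penalties exactly from waiting times.

\section{Infinite Schedules}

Tasks are released at times $0,1,2,\dots$. A \emph{schedule} $w\in\{a,b,c\}^{\N}$ sends task $t$ to processor $w_t$. Each processor starts empty and serves its tasks in order of arrival. In the \emph{system} $(\sigma,\delta)$, where $0<\delta\le1/3$,
\begin{itemize}
\item the $n$th task served by $a$ takes time $\sigma_n$, where $(\sigma_n)$ is a stationary ergodic sequence;
\item every task takes time $1+\delta$ on $b$ and time $1+5\delta$ on $c$.
\end{itemize}
The flow time of a task is its waiting time plus its service time. Let $F_T(w)$ be the expected total flow time of the first $T$ tasks, and put
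\[ J(w)=\limsup_{T\to\infty}F_T(w)/T,\qquad J^*=\inf_w J(w). \]
The schedule $w$ is \emph{optimal} if $J(w)=J^*$.

\subsection{Cyclic words and bursts}

To avoid boundary terms, we compute on finite cyclic words. We write $\cyc{f}$ for the cyclic word defined by $f$. For a cyclic word $w$, let $|w|_f$ be the number of positions of $w$ at which its periodic extension reads $f$, and let $N=|w|_a$.

If $N\ge1$, cutting $w$ before each $a$ gives $N$ \emph{cells}. Their lengths are the \emph{gaps} $g_n$, indexed modulo $N$. We put $t_j(n)=g_n+\dots+g_{n+j-1}$.

A \emph{burst} is a finite sequence $s=s_0\dots s_{\ell-1}$ of service times, with length $|s|=\ell$ and sum $\|s\|$. If it starts at the $n$th task of $a$ with an empty queue, the waiting times are given by Lindley's recursion
\begin{equation}\label{eq:lindley}
W_0=0,\qquad W_{j+1}=(W_j+s_j-g_{n+j})^+ .
\end{equation}
Let $\Phi_s(w)$ be the sum of $W_0+\dots+W_{\ell-1}$ over the $N$ starting points $n$. It is $0$ if $N=0$. The cost of processors $b$ and $c$ will be measured by
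\[ Q(w)=4|w|_c+\sum_{\text{maximal runs }b^r}\binom r2 . \]

Let $\dist(w,w')$ be the least number of insertions and deletions of single letters that turn $w$ into $w'$. Suppose that the entries of $s$ are at most $\Lambda$. Then each of the $N$ terms of $\Phi_s$ lies in $[0,\Lambda|s|^2]$, and one edit affects at most $|s|$ terms in either word. So $\Phi_s$ is $\Lambda|s|^3$-Lipschitz for $\dist$.

\subsection{Block words}

All our optimal schedules will be made of the two words
\[ A=abbb,\qquad B=abb\;abbcbb\;abb . \]
Let $\Omega_0$ be the set of nonempty cyclic concatenations of $A$ and $B$. For $w\in\Omega_0$, put $x_n=1$ if $g_n=6$ and $x_n=0$ otherwise. This identifies $\Omega_0$ with the cyclic binary words whose ones are at least $3$ apart. With $u_n=x_{n-1}-x_n\in\{-1,0,1\}$, we have
\begin{equation}\label{eq:u}
g_n=4+u_{n+1}-u_n,\qquad t_j(n)=4j+u_{n+j}-u_n,\qquad \sum_nu_n=0 .
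\end{equation}
Thus $B$ moves one task of $a$ earlier and the next one later. This will allow a single queue to test both a bit and its negation.

A burst $s$ is \emph{clean} if $W_{|s|}=0$ in \eqref{eq:lindley} for all $w\in\Omega_0$ and all $n$. Our first examples are
\[ G=(4,1),\qquad R_j=(3j+2,\underbrace{1,\dots,1}_{j})\quad(j\ge2). \]
The burst $G$ is clean because gaps in $\Omega_0$ are at least $3$, and $\Phi_G=\sum_n(4-g_n)^+$. For $R_j$ we have $W_i=(3j+1+i-t_i(n))^+$ when $1\le i\le j+1$. Since $t_{j+1}(n)\ge4j+2$ on $\Omega_0$, the burst $R_j$ is clean too. Define
\[ \Psi_j(w)=\Phi_{R_j}(w)-\tfrac12j(7j+3)N+\tfrac12j(j+1)|w| . \]
If $N\ge1$, the identities $z^+=z+(-z)^+$ and $\sum_nt_i(n)=i|w|$ give
\begin{equation}\label{eq:psi}
\Psi_j=\sum_n\sum_{i=1}^j\bigl(t_i(n)-3j-1-i\bigr)^+\ \ge\ \sum_n\bigl(t_j(n)-4j-1\bigr)^+ .
\end{equation}
On $\Omega_0$ the terms with $i<j$ vanish. The term $i=j$ equals $1$ if $u_n=-1$ and $u_{n+j}=1$, and equals $0$ otherwise. Therefore, on $\Omega_0$,
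\begin{equation}\label{eq:pairs}
\Phi_G=2\sum_nx_n,\qquad \Psi_{d+1}=\sum_nx_nx_{n+d}\quad(d\ge1).
\end{equation}

\subsection{From bursts to systems}

\begin{defi}[Admissible cost]
A function on cyclic words is \emph{admissible} if it has the form
\[ H(w)=4Q(w)+\sum_s\mu_s\Phi_s(w)+\rho N+\gamma_0|w| , \]
where the bursts $s$ are clean with entries in a common interval $[1,\Lambda]$, and where $\mu_s\ge0$, $\sum_s\mu_s|s|^3<\infty$, $\rho<-4$ and $\gamma_0\in\mathbb R$.
\end{defi}

Given such an $H$, put $\lambda_s=\delta\mu_s/4$. Add the one-letter bursts $(1/2)$ and $(1)$, which are clean and cause no waiting. Give the first the weight
\[ \lambda_{1/2}=\frac\delta2\Bigl(\sum_s\mu_s(\|s\|-|s|)-\rho-4\Bigr)>0, \]
and define $\lambda_1$ by $\sum\lambda_s|s|=1$, where the sum now includes the two new bursts. We always take $\delta$ small enough that $\lambda_1>0$.

Concatenate independent bursts drawn with probabilities proportional to $\lambda_s$, and let $\sigma$ be the stationary version of this regenerative sequence. It is ergodic, the burst $s$ starts at a given index with probability $\lambda_s$, and
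\begin{equation}\label{eq:mean}
\mathbb E\sigma_n=\sum\lambda_s\|s\|=1+\delta+\delta\rho/4 .
\end{equation}
Put $\gamma=1+\delta-\delta\gamma_0/4$. For a schedule $w$, write $w^{(T)}=\cyc{aw_0\dots w_{T-1}}$.

\begin{prop}\label{prop:real}
In this system, every schedule satisfies
\begin{equation}\label{eq:lower}
F_T(w)\ge\gamma T+\tfrac\delta4H(w^{(T)})-O(1).
\end{equation}
If $w_0\dots w_{T-1}$ is a concatenation of words $A$ and $B$, then
\begin{equation}\label{eq:upper}
F_T(w)\le\gamma T+\tfrac\delta4H(\cyc{w_0\dots w_{T-1}})+O(1).
\end{equation}
The implied constants depend only on the system.
\end{prop}

\begin{proof}
Let $f=w_0\dots w_{T-1}$. By \eqref{eq:mean}, the expected total service time is $(1+\delta)T+\delta\rho|f|_a/4+4\delta|f|_c$. The $j$th task in a run of $b$'s waits at least $(j-1)\delta$. The tasks of a burst wait at least as long as in \eqref{eq:lindley}, since the recursion is monotone in $W_0$. At most $|s|$ terms of $\Phi_s(w^{(T)})$ involve the added letter $a$. Discarding them loses at most $\Lambda\sum\lambda_s|s|^3=O(1)$. Adding these contributions gives \eqref{eq:lower}.

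Now let $f$ be a concatenation of $A$ and $B$. No task waits on $c$. Runs of $b$ have length at most $3$ and $\delta\le1/3$, so each run starts with an empty queue. On $a$, the first burst may be incomplete. Placing copies of $A$ before $f$ and using monotonicity shows that it leaves the queue empty for the next burst, and its expected cost is $O(1)$. By cleanliness, all later bursts start with an empty queue. This gives \eqref{eq:upper}.
\end{proof}

\section{Rigid Schedules}

In this section we build admissible costs that force a schedule to be close to a block word. The first step is where both $b$ and $c$ are needed: the least value of $Q$ on a cell is not a convex function of its length.

\subsection{Forcing the blocks}

Let
\[ H_0=4Q+2\Phi_G+4\Psi_2+\Psi_3+16N-7|w| . \]
This cost is admissible, with $\rho=16-68-36=-88$.

\begin{prop}\label{prop:frame}
The cost $H_0$ vanishes on $\Omega_0$. For every cyclic word $w$ containing $a$, we have $H_0(w)\ge\dist(w,\Omega_0)/25$.
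\end{prop}

\begin{proof}
\textbf{One cell.} Let $Q_n$ be the contribution to $Q$ of cell $n$, of length $g=g_n$. Cut this cell before each $c$, into pieces of lengths $\ell_i$. We have $\binom{\ell-1}2+4-2\ell=\frac12(\ell-2)(\ell-5)\ge-\lfloor\ell/3\rfloor$, with equality only for $\ell\in\{2,3,4\}$. Hence
\[ Q_n+4=\sum_i\Bigl(\binom{\ell_i-1}2+4\Bigr)\ge2g-\sum_i\lfloor\ell_i/3\rfloor\ge2g-\lfloor g/3\rfloor . \]
It follows that
\begin{equation}\label{eq:e}
e_n:=4Q_n+2(4-g)^++16-7g\ \ge\ g-4\lfloor g/3\rfloor+2(4-g)^+ .
\end{equation}
For $g=1,\dots,8$ the right side is $7,6,1,0,1,-2,-1,0$, and it is always at least $-g/3$. For $g=3,4,6$, equality holds exactly for the cells $abb$, $abbb$, $abbcbb$.

\textbf{Neighbouring cells.} Call cell $n$ \emph{long} if $g_n\ge6$, and let $\xi_n$ be the indicator of this event. Define the integers
\[ r_n=e_n+2\xi_n+\sum_{i=n\pm1}\bigl(2(g_n+g_i-9)^+-\xi_i\bigr)+(g_{n-1}+g_n+g_{n+1}-13)^+ . \]
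By \eqref{eq:psi} we have $r:=\sum_nr_n\le H_0(w)$, with equality on $\Omega_0$. On $\Omega_0$ every $r_n$ is zero, which proves the first claim. For a general word, note that the two terms indexed by $i$ are nonnegative when $g_n\ge4$. We get the following cases.
\begin{itemize}
\item If $g_n\in\{1,2,5,7\}$ then $r_n\ge1$. If $g_n=8$ then $r_n\ge2$.
\item If $g_n\ge9$ then $r_n\ge2-g_n/3+4(g_n-8)\ge g_n/3$.
\item If $g_n=3$ then $r_n\ge1$ when no neighbour is long, and $r_n\ge1-2+2$ when both are. When exactly one is long, $r_n\ge0$, and equality requires the cell $abb$.
\item If $g_n=4$ then $r_n\ge0$, and equality requires the cell $abbb$.
\item If $g_n=6$ then $r_n\ge0$, and equality requires the cell $abbcbb$ and $g_{n\pm1}\le3$.
\end{itemize}

\textbf{Repair.} If $r=0$, these conditions say that $w\in\Omega_0$. Otherwise delete the cells with $r_n>0$. Each has length at most $7r_n$. At most $r$ runs of consecutive cells remain. By the equality conditions, each run is a concatenation of $A$ and $B$, except that a $B$ may be truncated at either end. Complete it with at most $9$ letters at each end. If nothing remains, insert $A$. This reaches $\Omega_0$ in at most $7r+18r$ edits.
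\end{proof}

We will add further costs using the following exact penalty argument. Suppose that $H(w)\ge\kappa\dist(w,\Sigma)$, and let $w^*$ be a word of $\Sigma$ nearest to $w$. If $\varepsilon H'$ is $(\kappa/2)$-Lipschitz, then
\begin{equation}\label{eq:penalty}
(H+\varepsilon H')(w)\ge\tfrac\kappa2\dist(w,w^*)+\varepsilon H'(w^*).
\end{equation}

\subsection{Forcing a grid}

Let $Y\subset\{0,1\}^{\N}$ be the set of sequences with at most one $0$ in any three consecutive positions. It has positive entropy, since it contains every concatenation of $011$ and $111$. Define a morphism of constant length $12$ by
\[ \theta(0)=AAA,\qquad\theta(1)=B . \]
Let $\Omega\subset\Omega_0$ be the set of words $\theta(y)$, where $y$ is a cyclic word whose periodic extension lies in $Y$. Put
\[ H_1=6N-18\Phi_G+\sum_{d=1}^8(18-2d)\Psi_{d+1}+\Psi_5+\Psi_6 . \]

\begin{prop}\label{prop:grid}
There are positive rationals $\varepsilon_1$ and $\kappa$ such that $H_0+\varepsilon_1H_1$ is admissible with $\mu_G>0$, vanishes on $\Omega$, and is at least $\kappa\dist(w,\Omega)$ on every cyclic word $w$ containing $a$.
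\end{prop}

\begin{proof}
Let $w\in\Omega_0$ and $\nu_n=x_n+\dots+x_{n+8}$. By \eqref{eq:pairs},
\[ H_1(w)=\sum_n(\nu_n-2)(\nu_n-3)+\sum_n(x_nx_{n+4}+x_nx_{n+5}). \]
All terms are nonnegative, and they vanish on $\Omega$. We claim that $\dist(w,\Omega)\le16H_1(w)$.

If $w=\cyc{A^N}$, then $H_1(w)=6N$ and the claim is clear. Otherwise write $w=\cyc{BA^{k_1}BA^{k_2}\cdots}$. Delete $A^{k_i}$ for every $i$ such that $k_i\in\{1,2\}$ or $k_i+k_{i+1}\ge4$. A surviving nonzero exponent equals $3$ and is followed by a zero exponent, so the result lies in $\Omega$.

A deletion of the first kind removes at most $8$ letters, and corresponds to two ones of $x$ at distance $4$ or $5$. For the second kind, look strictly between the $i$th and the $(i+2)$th ones of $x$. There we find $k_i+k_{i+1}-3\ge k_i/4$ windows of length $9$ with $\nu_n\le1$. Each such window contributes at least $2$ to $H_1$ and is counted for at most two values of $i$. As $|A^{k_i}|=4k_i$, the claim follows.

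For small $\varepsilon_1$, Proposition \ref{prop:frame} and \eqref{eq:penalty} now give, for any $w$ containing $a$,
\[ (H_0+\varepsilon_1H_1)(w)\ge\tfrac1{50}\dist(w,w^*)+\tfrac{\varepsilon_1}{16}\dist(w^*,\Omega), \]
and the triangle inequality provides $\kappa$. The conditions $\mu_G=2-18\varepsilon_1>0$ and $\rho<-4$ also hold for small $\varepsilon_1$.
\end{proof}

\section{Extremal Properties}

A \emph{subshift} of $Y$ is a nonempty closed subset mapped into itself by the shift. A word has \emph{frequency zero} in $w$ if it occurs $o(T)$ times in $w_0\dots w_{T-1}$. Here is our main result.

\begin{theorem}[Universality]\label{th:univ}
There is a rational $\delta>0$ with the following property. For every subshift $X\subset Y$ there is a stationary ergodic sequence $\sigma$, with values in $\{\frac12,1,2,\dots,29\}$, such that in the system $(\sigma,\delta)$:
\begin{enumerate}
\item[(i)] the schedule $\theta(y)$ is optimal for every $y\in X$;
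\item[(ii)] in every optimal schedule, each word that is not a factor of $\theta(X)$ has frequency zero.
\end{enumerate}
\end{theorem}

An exceptional set of positions has to be allowed in (ii), since a long-run average can ignore rare errors. The proof has two steps. We first find bursts that count the occurrences of a pattern, and then combine them with arbitrary weights.

\subsection{Counting a pattern with a queue}

Let $V$ be the set of binary words of length at least $3$ with at most one $0$ among their first three letters. For $v\in V$, let $\tau(v)$ be the sequence of gaps of $\theta(v)$. It is obtained by replacing $0$ with $4,4,4$ and $1$ with $3,6,3$. We use these gaps as service times, and define the bursts
\[ S(v)=(\tau(v),1),\qquad S'(v)=(\tau(v),4,1). \]

\begin{lemma}\label{lem:pattern}
The bursts $S(v)$ and $S'(v)$ are clean. There are rational constants $\alpha$ and $\beta$ such that, for every $w=\theta(y)\in\Omega$,
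\begin{align}
\Phi_{S'(v)}(w)-\Phi_{S(v)}(w)&=\tfrac43N-|y|_v\qquad(v\in V),\label{eq:diff}\\
\sum_{v\in V}4^{-|v|}\Phi_{S(v)}(w)&=\alpha N+\beta\Phi_G(w).\label{eq:sum}
\end{align}
\end{lemma}

\begin{proof}
Let $v=v_1\dots v_m$ and
\[ (p_0,\dots,p_{3m+1})=(0,-v_1,v_1,\ \dots,\ 0,-v_m,v_m,\ 0,0). \]
In both bursts, every entry except the last is $s_j=4+p_{j+1}-p_j$. Start the burst at task $n$ of a word of $\Omega_0$, and put $z_j=u_{n+j}-p_j$. By \eqref{eq:u}, $s_j-g_{n+j}=z_j-z_{j+1}$ for these entries. So the tasks of the burst wait
\[ W_j=M_j-z_j,\qquad\text{where } M_j=\max(z_0,\dots,z_j)\le2 . \]
At the last index $j$ we have $p_j=0$ and $s_j=1$. Thus $W_j+s_j\le3-u_{n+j}\le g_{n+j}$, and the burst is clean.

Since $\sum_nu_n=0$ and $\sum_jp_j=0$, the terms $z_j$ cancel in the total:
\[ \Phi_{S(v)}=\sum_n\sum_{j=0}^{3m}M_j,\qquad \Phi_{S'(v)}-\Phi_{S(v)}=\sum_nM_{3m+1}. \]
Now let $w=\theta(y)\in\Omega$. On the block $\theta(y_i)$, the values of $u$ are $0,-y_i,y_i$. Number the blocks so that task $n$ lies in $\theta(y_1)$. There are three cases.
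\begin{itemize}
\item \emph{Task $n$ is the first task of $a$ in its block.} Then $z$ begins with the triples $(0,v_i-y_i,y_i-v_i)$, $1\le i\le m$, and ends with $0,-y_{m+1}$. If $y_1\dots y_m=v$, all $M_j$ vanish. Otherwise, let $i$ be the first index with $y_i\ne v_i$. Then $M_{3m+1}=1$ and $\sum_{j\le3m}M_j=3(m-i)+3-y_i$.
\item \emph{It is the second.} The triples are $(-y_i,y_i+v_i,-v_i)$. The words $y_1y_2y_3$ and $v_1v_2v_3$ have at most one $0$ each, so $y_i=v_i=1$ for some $i\le3$. Hence $M_j=2$ for all $j\ge7$.
\item \emph{It is the third.} The triples are $(y_i,v_i,-y_{i+1}-v_i)$, and $z$ ends with $y_{m+1},0$. All $z_j$ are at most $1$, and $y_1y_2\ne00$. Hence $M_j=1$ for all $j\ge3$.
\end{itemize}
A block therefore contributes $3$ to $\sum_nM_{3m+1}$ if $v$ occurs there, and $4$ otherwise. This is \eqref{eq:diff}.

Next fix $m$ and a block, and add up $\sum_{j\le3m}M_j$ over the three cases and over all $v\in V$ of length $m$. In the first case, the words whose first mismatch is at $i\ge4$ contribute $2^{m-i}(3(m-i)+3-y_i)$, which is affine in $y_i$. Everything else depends only on $y_1y_2y_3$. This word is one of the four affinely independent points $111,011,101,110$, so any function of it is affine as well.

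The word $y$ has $N/3$ letters, of which $\Phi_G/2$ are ones. Summing over the blocks gives
\[ \sum_{v\in V,\ |v|=m}\Phi_{S(v)}=\alpha_mN+\beta_m\Phi_G . \]
For fixed $y_1y_2y_3$, the part that depends only on these letters is $2^{m-3}$ times an integer affine function of $m$. So $\alpha_m$ and $\beta_m$ are fixed rational combinations of $1$, $2^m$ and $m2^m$. The series $\alpha=\sum4^{-m}\alpha_m$ and $\beta=\sum4^{-m}\beta_m$ thus converge to rational numbers, and \eqref{eq:sum} follows.
\end{proof}

\subsection{Arbitrary weights on patterns}

For a function $q:V\to[0,1]$ and a cyclic word $y$, put
\[ U_q(y)=\sum_{v\in V}4^{-|v|}\bigl(\tfrac12-q(v)\bigr)|y|_v . \]

\begin{prop}\label{prop:weights}
There is a rational $\varepsilon_2>0$ such that every $q:V\to[0,1]$ has an admissible cost $H^q$ with the following properties.
\begin{enumerate}
\item[(i)] $H^q(\theta(y))=\varepsilon_2U_q(y)$ for all $\theta(y)\in\Omega$.
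\item[(ii)] If $w$ contains $a$ and $\theta(y)$ is a nearest word of $\Omega$, then $H^q(w)\ge\frac\kappa2\dist(w,\theta(y))+\varepsilon_2U_q(y)$.
\end{enumerate}
Moreover, Proposition \ref{prop:real} applies to all the costs $H^q$ with the same rational numbers $\delta$ and $\gamma$.
\end{prop}

\begin{proof}
Define
\[ H_2=\sum_{v\in V}4^{-|v|}\Bigl((1-q(v))\Phi_{S(v)}+q(v)\bigl(\Phi_{S'(v)}-\tfrac43N\bigr)\Bigr)-\alpha N-\beta\Phi_G+\frac N{288}. \]
For $\theta(y)\in\Omega$ we have $\sum_v4^{-|v|}|y|_v=\frac N3\sum_{m\ge3}4^{-m}=N/144$. Together with Lemma \ref{lem:pattern}, this gives $H_2(\theta(y))=U_q(y)$.

The series $\sum_v4^{-|v|}(3|v|+2)^3$ converges. So the Lipschitz constant of $H_2$ and its coefficient of $N$ are bounded independently of $q$. Put $H^q=H_0+\varepsilon_1H_1+\varepsilon_2H_2$. For one small $\varepsilon_2$ and all $q$, this cost is admissible and \eqref{eq:penalty} applies with $\Sigma=\Omega$. Proposition \ref{prop:grid} then gives (i) and (ii). Finally, $\rho$ and $\sum\mu_s\|s\|$ are bounded uniformly in $q$, and $\gamma_0$ is a rational number independent of $q$.
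\end{proof}

\begin{proof}[Proof of Theorem \ref{th:univ}]
Put $q(v)=1/2$ if $v$ is a factor of $X$, and $q(v)=0$ otherwise. Take the system associated with $H^q$. Its longest service time is $29$, in the burst $R_9$. Since $U_q\ge0$, inequality \eqref{eq:lower} gives $J^*\ge\gamma$.

(i) Let $y\in X$, and let $f$ be its prefix of length $k$. The word $\theta(\cyc{f11})$ lies in $\Omega$. For each $m$, at most $m+1$ of the windows of length $m$ in $\cyc{f11}$ meet the two added letters, and the others are factors of $X$. So $U_q(\cyc{f11})$ is bounded in $k$. Removing the two added blocks changes $H^q$ by a bounded amount, and \eqref{eq:upper} gives $F_{12k}(\theta(y))\le12k\gamma+O(1)$. As $F_T$ increases with $T$, we get $J(\theta(y))=\gamma=J^*$.

(ii) Let $w$ be optimal, and let $\theta(y^{(T)})\in\Omega$ be nearest to $w^{(T)}$. By \eqref{eq:lower}, $H^q(w^{(T)})=o(T)$. By Proposition \ref{prop:weights}, the distance from $w^{(T)}$ to $\theta(y^{(T)})$ is $o(T)$, and $|y^{(T)}|_v=o(T)$ for each $v\in V$ that is not a factor of $X$.

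Let $f$ be a word that is not a factor of $\theta(X)$. An occurrence of $f$ in $\theta(y^{(T)})$ lies in the image of such a word $v$, of length $|f|+2$. So there are $o(T)$ of these occurrences. One edit creates at most $|f|$ new ones, and the result follows.
\end{proof}

\section{Independent Service Times}

The previous construction uses correlations between service times. We now show that optimal schedules are complicated without them too.

\begin{theorem}\label{th:iid}
There is an absolute constant $C$ with the following property. For each $m\ge2$ there are $\varepsilon_m>0$ and a system whose service times $\sigma_n$ are i.i.d.\ and take finitely many values, such that every schedule with $J(w)\le J^*+\varepsilon_m$ has at least $2^m$ factors of length $Cm$.
\end{theorem}

With independent service times we only use the bursts $G$ and $R_j$, which come from a single long task. By \eqref{eq:pairs}, they penalize distances between ones of $x$. This turns out to be enough to encode constraints between symbols.

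\subsection{Rare long tasks}

Let $H$ be an admissible cost that involves only $G$ and finitely many $R_j$. Define $\lambda_s$, $\lambda_{1/2}$ and $\gamma$ as before. Let the $\sigma_n$ be i.i.d., equal to $s_0$ with probability $\lambda_s$ for each burst $s$ of $H$, to $1/2$ with probability $\lambda_{1/2}$, and to $1$ otherwise. Equation \eqref{eq:mean} still holds, because $\|s\|-|s|=s_0-1$. Put $p=\mathbb P(\sigma_n\ne1)$, and take $\Lambda$ to be an integer. The next lemma is a first-order light-traffic expansion.

\begin{lemma}\label{lem:light}
If $\Lambda p\le1/10$, then \eqref{eq:lower} and \eqref{eq:upper} hold for this system with an additional error $\eta T$. Here $\eta=C_0\Lambda^4p^2$ and $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Only the waiting times on $a$ need a new argument. Each burst $s$ has $|s|\le\Lambda$, so it occurs at a given index with probability at least $\lambda_s(1-\Lambda p)$. Occurrences of bursts cannot overlap, and each term of $\Phi_s$ is at most $\Lambda^3$. The proof of \eqref{eq:lower} therefore loses at most $\Lambda^4p^2T$.

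For the upper bound, all gaps are at least $3$. Task $n$ waits
\[ \max_{0\le j\le n}\bigl(\sigma_{n-1}+\dots+\sigma_{n-j}-t_j(n-j)\bigr). \]
Fix a maximizing $j$, and let $k$ be the number of service times larger than $1$ in this sum. If $k\le1$, the waiting time is at most
\[ \sum_{i=1}^n\mathbf 1_{\{\sigma_{n-i}>1\}}\bigl(\sigma_{n-i}+i-1-t_i(n-i)\bigr)^+ . \]
The $i$th term is the waiting time $W_i$ for the burst with first entry $\sigma_{n-i}$. By cleanliness it vanishes beyond the end of that burst. Summed over $n$, these terms have expectation at most $\sum\lambda_s\Phi_s$.

If $k\ge2$, the waiting time lies between $0$ and $\Lambda k-2j$. So at least $k$ of the previous $\Lambda k$ service times exceed $1$, an event of probability at most $\binom{\Lambda k}kp^k\le(e\Lambda p)^k$. The expected contribution per task is at most $\sum_{k\ge2}\Lambda k(e\Lambda p)^k=O(\Lambda^3p^2)$.
\end{proof}

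\subsection{Coding constraints by distances}

A \emph{constraint system} consists of an alphabet $\Gamma=\{0,\dots,h-1\}$, with $h\ge2$, and relations $E_1,\dots,E_M\subset\Gamma^2$. A finite or infinite word $z$ is a \emph{solution} if $(z_i,z_{i+d})\in E_d$ whenever $1\le d\le M$ and both letters exist. A solution of length $h^M+M$ repeats a factor of length $M$, and so yields an infinite periodic solution.

Put $K=10h^2$ and $L=75h^2$. The \emph{code} of $z$ is the set
\[ P(z)=\bigcup_i\bigl(16Ki+\{0,\ 4K+z_i,\ 9K+hz_i\}\bigr). \]
Let $\Delta$ consist of the integers within $h^2$ of $11K$ or of $16K$, together with
\[ 4K+z,\quad5K+(h-1)z,\quad7K-hz,\quad9K+hz,\quad12K-z\qquad(z\in\Gamma). \]
The set $D$ of \emph{forbidden distances} consists of the integers of $[1,19.5K]$ outside $\Delta$, and of the numbers
\[ (16d-5)K-hz+z'\qquad\text{for }1\le d\le M\text{ and }(z,z')\notin E_d . \]
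A \emph{violation} in a binary word is a pair of ones at a forbidden distance, or a window of length $L$ whose number of ones is neither $1$ nor $2$.

\begin{lemma}\label{lem:code}
If $z$ is a two-sided periodic solution, the indicator of $P(z)$ has no violation. Conversely, a binary word of length $16K(\ell+3)$ with no violation has $3\ell$ consecutive ones whose positions form a translate of $P(z)$ or of $-P(z)$, for some solution $z$ of length $\ell$.
\end{lemma}

\begin{proof}
In $P(z)$, distances spanning one, two or three steps lie in $\Delta$, and longer ones exceed $19.5K$. One step is at most $7K$ and two steps are at least $9K$, so the windows of length $L=7.5K$ are correct. Every distance is within $h^2$ of a multiple of $K$. This multiple is $11K$ modulo $16K$ only when the distance goes from the third point of some $z_i$ to the second point of some $z_{i+d}$. It then equals $(16d-5)K-hz_i+z_{i+d}$, which determines $d$, $z_i$ and $z_{i+d}$. So it is not forbidden.

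Conversely, suppose that there is no violation. Each step between consecutive ones is at most $L$ and lies in $\Delta$. So it is within $K/10$ of $tK$, for a \emph{type} $t\in\{4,5,7\}$. Two equal consecutive types would give a distance close to $8K$, $10K$ or $14K$. Types $t,t',t$ with $t\ne t'$ would give a distance within $0.3K$ of $13K$, $14K$, $15K$, $17K$, $18K$ or $19K$. All of these are forbidden. After reversing the word if necessary, the types therefore repeat in the order $4,5,7$.

Consider three consecutive steps $4K+z$, $5K+(h-1)z'$ and $7K-hz''$. The first two add up to $9K+hz'+(z-z')$, which lies in $\Delta$ only if $z=z'$. The last two add up to $12K-z'-h(z''-z')$, which lies in $\Delta$ only if $z''=z'$. So each such triple has length $16K$ and codes one letter. The complete triples cover the word, except for at most $20K$ positions at each end. Hence there are at least $\ell$ of them. The remaining forbidden distances say that their letters form a solution.
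\end{proof}

A schedule \emph{displays} a finite word $z$ if the positions of some consecutive occurrences of $c$ form a translate of $4P(z)$ or of $-4P(z)$.

\begin{prop}\label{prop:csp}
Given a constraint system and an integer $\ell\ge1$, one can compute a system with i.i.d.\ service times and rational data, and a rational $\gamma'$, such that:
\begin{enumerate}
\item[(i)] if there is an infinite solution, then $J^*<\gamma'$;
\item[(ii)] every schedule with $J(w)\le\gamma'$ displays a solution of length $\ell$.
\end{enumerate}
The computation takes time polynomial in $h$, $M$ and $\log\ell$. The service times of $a$ are $1/2$ or integers of size $O(h^2M)$.
\end{prop}

\begin{proof}
Put
\[ H_3=\sum_{d\in D}\Psi_{d+1}+2\sum_{d=1}^{L-1}(L-d)\Psi_{d+1}-L\Phi_G+2N . \]
On $\Omega_0$, with $\nu_n=x_n+\dots+x_{n+L-1}$, equation \eqref{eq:pairs} gives
\[ H_3=\sum_{d\in D}\sum_nx_nx_{n+d}+\sum_n(\nu_n-1)(\nu_n-2). \]
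This is at least the number of violations in $x$, and it is zero if there are none. The coefficients and the Lipschitz constant of $H_3$ are polynomially bounded in $h$ and $M$. So we can choose $\varepsilon\le1/50$, with $1/\varepsilon$ a polynomially bounded integer, such that $H=H_0+\varepsilon H_3$ is admissible and, by \eqref{eq:penalty},
\begin{equation}\label{eq:H3}
H(w)\ge\varepsilon\bigl(\dist(w,w^*)+H_3(w^*)\bigr)
\end{equation}
whenever $w$ contains $a$ and $w^*\in\Omega_0$ is nearest to $w$.

Let $\ell'=64K(\ell+4)$. In Lemma \ref{lem:light}, both $\Lambda$ and $p/\delta$ are polynomially bounded. We can thus choose $\delta$, with polynomially many bits, so that the lemma applies and $\eta<\delta\varepsilon/(8\ell')$. Set $\gamma'=\gamma+\delta\varepsilon/(8\ell')$.

(i) There is a periodic solution. By Lemma \ref{lem:code}, its code gives a word of $\Omega_0$ on all of whose powers $H$ vanishes. So $J^*\le\gamma+\eta<\gamma'$.

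(ii) Suppose that $w$ displays no solution of length $\ell$. Take $\lfloor T/\ell'\rfloor$ disjoint segments of length $\ell'$ in $w_0\dots w_{T-1}$, and edit $w^{(T)}$ into a nearest word $w^*\in\Omega_0$. Each edit touches at most one segment. An untouched segment is a factor of $w^*$ and contains at least $16K(\ell+3)$ complete cells. In $w^*$, cell $n$ contains a $c$ exactly when $x_n=1$, and this $c$ is at position $4n$ plus a constant. By Lemma \ref{lem:code}, every untouched segment must contain a violation.

Now \eqref{eq:H3} gives $H(w^{(T)})\ge\varepsilon\lfloor T/\ell'\rfloor$. Hence $J(w)\ge\gamma+\delta\varepsilon/(4\ell')-\eta>\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iid}]
We describe a binary counter by a constraint system with $h=16$ and $M=m$. A letter consists of four bits: a colour, a mark, a digit and a carry. The constraints are as follows.
\begin{itemize}
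\item Position $i+1$ is marked exactly when its colour differs from that of position $i$.
\item Positions at distance $m$ have different colours, and no two marks are at distance less than $m$.
\item The carry at $i+1$ is $1$ if $i+1$ is marked. Otherwise it is the product of the digit and the carry at $i$.
\item The digit at $i+m$ is the sum, modulo $2$, of the digit and the carry at $i$.
\end{itemize}
The marks cut a solution into rows of length $m$. Read in binary, least significant digit first, each row is the previous one plus $1$ modulo $2^m$. Infinite solutions exist, and every solution of length $\ell=m(2^m+2)$ contains $2^m$ different rows.

Apply Proposition \ref{prop:csp} and put $\varepsilon_m=\gamma'-J^*$. A schedule with $J(w)\le\gamma'$ displays $2^m$ different words of length $m$. Each of them can be recovered from the factor of length $64Km$ that starts at its first $c$, since the first step reveals the orientation. So $C=64K$ works, with $K=2560$.
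\end{proof}

\section{Algorithmic Issues}

\subsection{Testing whether a periodic schedule is optimal}

We call $\sigma$ \emph{Markov-modulated} if $\sigma_n$ is a function of the state at time $n$ of a stationary irreducible finite Markov chain.

\begin{theorem}\label{th:undec}
Let $\delta$ be as in Theorem \ref{th:univ}. The following problem is undecidable. Given a Markov-modulated sequence $\sigma$ with rational transition probabilities and values in $\{\frac12,1,2,\dots,29\}$, is the schedule $(abbabbcbbabb)^\omega$ optimal for $(\sigma,\delta)$?
\end{theorem}

\begin{proof}
We use the following classical result \cite{Paz,GO}: it is undecidable whether a probabilistic finite automaton with rational probabilities accepts some word with probability greater than $1/2$. Take such an automaton, on the alphabet $\{1,\dots,k\}$. Represent its input $i_1\dots i_t$ by the word
\[ v=011\;01^{i_1+2}\cdots01^{i_t+2}\;0110\in V, \]
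and let $q(v)$ be the probability that this input is accepted. On all other words of $V$, put $q(v)=1/2$. Consider the system associated with $H^q$. Since $U_q(\cyc{1^n})=0$ for all $n$, Propositions \ref{prop:real} and \ref{prop:weights} give $J(B^\omega)=\gamma$.

If no input is accepted with probability greater than $1/2$, then $U_q\ge0$. So $J^*\ge\gamma$ and $B^\omega$ is optimal.

Otherwise let $i_1\dots i_t$ be such an input, and put $f=011\,01^{i_1+2}\cdots01^{i_t+2}$. A word that represents an input runs from one occurrence of $0110$ to the next. So the only input represented in $\cyc f$ is $i_1\dots i_t$, and $U_q(\cyc{f^n})=nU_q(\cyc f)<0$. By \eqref{eq:upper}, $J(\theta(f)^\omega)<\gamma$, and $B^\omega$ is not optimal.

It remains to generate $\sigma$ by a finite chain. Apart from the bursts $S(v)$ and $S'(v)$, there are only finitely many bursts. To produce one of the former, the chain draws the first three letters of $v$ uniformly among the four possibilities. It then repeatedly stops with probability $1/2$, or appends $0$ or $1$ with probability $1/4$ each. This yields $v$ with probability proportional to $4^{-|v|}$.

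While drawing $v$, the chain outputs $\tau(v)$, parses $v$ with finite memory, and runs the automaton on the decoded letters. When it stops, it outputs $4,1$ if the run accepts and $1$ otherwise. If $v$ represents no input, a fair coin decides between these two endings.

The sum $\sum_v4^{-|v|}q(v)$ is a fixed rational multiple of an absorption probability in this finite chain, so it is rational and computable. As $\alpha$, $\beta$, $\varepsilon_1$, $\varepsilon_2$ and $\delta$ are fixed rationals, the same holds for $\rho$, $\lambda_{1/2}$ and $\lambda_1$. The chain chooses a new burst after each one ends, so it is irreducible on its reachable states.
\end{proof}

\subsection{Computing the optimal cost}

\begin{theorem}\label{th:pspace}
For systems with i.i.d.\ service times and rational data, deciding whether $J^*$ is at most a given rational number is PSPACE-hard. This holds even when the service times of $a$ are written in unary, with the other data in binary.
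\end{theorem}

\begin{proof}
Orlin \cite{Orlin} proved that the following problem is PSPACE-complete. Given a 3-CNF formula $\varphi$ on two copies of a finite set of variables, is there an infinite sequence of assignments $(I_t)$ such that $\varphi(I_t,I_{t+1})$ holds for all $t$?

Let $\varphi$ have $m$ clauses. Take as letters the pairs formed by an index $j$ and a satisfying assignment of the variables of clause $j$. Require the index to increase by $1$ modulo $m$ at each step, so that position $tm+j$ stands for clause $j$ at time $t$. Two positions that share a variable are less than $2m$ apart. Their agreement can therefore be imposed by relations $E_1,\dots,E_{2m}$. This constraint system has an infinite solution exactly when the answer for $\varphi$ is positive.

Apply Proposition \ref{prop:csp} with $M=2m$ and $\ell=h^M+M$. Then $J^*\le\gamma'$ exactly when an infinite solution exists.
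\end{proof}

\section{Glossary}

This section collects some examples and marks the limits of the results. When $X$ is minimal, Theorem \ref{th:univ}(ii) shows that an optimal schedule contains arbitrarily long factors of $\theta(X)$, and hence all of them.

\begin{enumerate}
\item \emph{Positive entropy at fixed rates} -- Take a minimal binary subshift of positive entropy \cite{HK}. Let $X$ be generated by its image under $0\mapsto0110111$, $1\mapsto0111011$. Every optimal schedule then has exponential factor complexity, while its letter frequencies are $(1/4,29/42,5/84)$. So prescribing the rates, as in \cite{AGN}, does not restore a simple structure.

\item \emph{Unbounded imbalance} -- Take the subshift of the primitive substitution $0\mapsto0001$, $1\mapsto1110$, and code it by $0\mapsto011$, $1\mapsto111$. The $n$th iterates of the two letters have equal lengths, and their numbers of ones differ by $2^n$. So every optimal schedule has pairs of factors of equal length whose numbers of $c$'s differ by arbitrarily large amounts.

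\item \emph{Prescribed statistics} -- Take any uniquely ergodic binary subshift, for example the Thue--Morse shift, and code it by $0\mapsto011$, $1\mapsto0111$. The shift generated by $\theta(X)$ is a bounded tower over it, so it has a unique invariant measure. Every limit of the empirical measures of an optimal schedule is carried by this shift. Hence all optimal schedules have the factor frequencies of that measure.

\item \emph{More processors} -- Our lower bounds never use the waiting times on $c$. A task sent to an extra processor with service time $3$ thus costs at least $1/3$ more than these bounds charge for a task on $c$. Adding such processors extends all four theorems to any number $k\ge3$ of processors.

\item \emph{Cases not covered} -- The service times of $a$ are designed for the purpose, and the differences in cost are small. The results do not exclude good approximation by simple words. They also leave open the structure of optimal schedules when all service times are exponential, or all are deterministic. We do not know whether Theorem \ref{th:undec} holds for independent service times.
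\end{enumerate}

\end{document}
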